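\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=.8in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Lyubeznik numbers for rings of invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Lyubeznik numbers of the ring of invariants of an arbitrary representation of an arbitrary complex reductive group. They are the ranks of explicit maps between complexes of polynomials, built from the weights and the Weyl group. For self-dual representations these complexes are described by orders of vanishing along linear subspaces. We deduce a closed formula for every ring of invariants of binary forms, and we recover the Lyubeznik numbers of Pfaffian rings. We also show that Hilbert functions of fat points in the plane occur among the Lyubeznik numbers of invariants of a torus of rank three.
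\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite-dimensional representation of a complex reductive group $G$, which need not be connected. Let $R=\C[V]^G$ be the ring of invariants, and let $X=V\git G$ be its spectrum. Choose homogeneous generators and write $R=S/I$, where $S$ is a polynomial ring in $c$ variables. If $\mathfrak m\subset S$ is the homogeneous maximal ideal and $E$ is the injective hull of $S/\mathfrak m$, then the Lyubeznik numbers \cite{Lyu} of $R$ at the cone point are defined by
\[
H^i_{\mathfrak m}H^{c-j}_I(S)=E^{\oplus\lambda_{i,j}(R)}.
\]
For an isolated singularity they are expressed by the topology of the link \cite{GS98,Swi}. L\H{o}rincz and Raicu computed them for generic determinantal rings \cite{LR}, and Perlman for Pfaffian rings \cite{Per}. These are rings of invariants of $\mathrm{GL}_k$ and $\mathrm{Sp}_{2k}$. Both computations rest on detailed knowledge of the ideal $I$ and its thickenings, and on the work of Raicu and Weyman \cite{RW14,RW16}. For most representations, not even generators of $R$ are known. In this article we determine $\lambda_{i,j}(R)$ for all $G$ and $V$, using only the weights of $V$, the roots, and the Weyl group.

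Fix a maximal torus $T\subseteq G$, let $W=N_G(T)/T$, and let $\ft$ be the space of rational cocharacters of $T$. Weights are linear forms on $\ft$, and we count them with multiplicity. A \emph{flat} is an intersection of kernels of weights of $V$; the space $\ft$ is a flat. For a flat $F$, let $T_F\subseteq T$ be the corresponding subtorus, let $V^F$ be its fixed space, and let $L_F$ be its centralizer in $G^\circ$. Write $W_F$ for the Weyl group of $L_F$ and $\Delta_F$ for the product of its positive roots. For a chain of flats $\sigma=(F_0\subsetneq\cdots\subsetneq F_s)$ set $A_\sigma=\Q[\ft/F_0]^{W_{F_s}}\subseteq\Q[\ft]$. We define a complex $K$ by
\begin{equation}\label{K}
K^s=\Big(\bigoplus_{\sigma=(F_0\subsetneq\cdots\subsetneq F_s)}A_\sigma\Big)^W,\qquad
(\partial f)_{\sigma}=\sum_{r}(-1)^rf_{\sigma\setminus F_r}.
\end{equation}
An element of $K^s$ of polynomial degree $a$ has \emph{total degree} $s+2a$. We write $H^k(-)$ for cohomology in total degree $k$, and $H^s(-)_a$ for its part of bidegree $(s,a)$.

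Next we filter $K$. Call $\xi\in\ft$ \emph{generic} if no root and no nonzero weight vanishes on it. Let $h$ be a new variable. With $F=F_s$, consider the ideal
\begin{equation}\label{J}
J_\sigma=\sum_{\xi\text{ generic}}\Big\{\sum_{w\in W_F}w\Big(\frac{g}{\Delta_F}\prod_{\alpha|_F=0,\ \alpha(\xi)\le0}(\alpha+h)\Big)\ \Big|\ g\in\Q[\ft/F_0][h]\Big\}\subseteq A_\sigma[h],
\end{equation}
where $\alpha$ runs through the weights of $V$. Put
\[
A_\sigma(i)=(J_\sigma:h^i)\big|_{h=0}\quad\text{for }i\ge0,\qquad A_\sigma(i)=0\quad\text{for }i<0,
\]
and let $K(i)\subseteq K$ consist of the elements with $f_\sigma\in A_\sigma(i)$ for all $\sigma$. Our main result is the following.

\begin{theorem}\label{main}
For every reductive group $G$ and every representation $V$, the $K(i)$ form an increasing sequence of subcomplexes of $K$, and for all $i,j$ we have
\[
\lambda_{i,j}\big(\C[V]^G\big)=\rank\Big(H^{j-i}\big(K(i)/K(i-2)\big)\longrightarrow H^{j-i}\big(K(i+1)/K(i-1)\big)\Big).
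\]
\end{theorem}

Lyubeznik numbers depend only on the completed local ring. By Luna's slice theorem, Theorem \ref{main} therefore computes them at every closed point of every reductive quotient of a smooth affine variety. The same applies to moduli spaces that are locally of this form, such as those of semistable quiver representations or of semistable bundles on a curve.

The filtration is often much simpler than (\ref{J}) suggests. Following \cite{Hen}, call $V$ \emph{weakly symmetric} if any two opposite rays in $\ft^*$ contain the same number of weights. Self-dual representations have this property. In particular, so does every representation of $\mathrm{SL}_2$, $\mathrm{Sp}_{2k}$, $\mathrm{SO}_{2k+1}$, $G_2$, $F_4$, $E_7$ and $E_8$. Write $\ord_Ff$ for the order of vanishing of a polynomial $f$ along $F$, and set
\[
d_F=\dim V^F-\dim L_F+\dim F.
\]

\begin{theorem}\label{symmetric}
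If $V$ is weakly symmetric, then for every chain $\sigma=(F_0\subsetneq\cdots\subsetneq F_s)$ and every $i$,
\[
A_\sigma(i)=\{f\in A_\sigma\mid 2\ord_Ff\ge d_F-i\ \text{ for all flats }F\supseteq F_s\}.
\]
\end{theorem}

In Section \ref{Pfaffian} we obtain the formulas of \cite{Per}, for both parities at once, from these two theorems. As a new example we treat the joint invariants of any collection of binary forms. Let $L(q,w)=\sum_{i,j}\lambda_{i,j}(R)\,q^iw^j$.

\begin{corollary}\label{binary}
Let $V$ be a representation of $\mathrm{SL}_2$ with $m\ge2$ positive weights and $z$ zero weights, and let $d=2m+z-3$. Then
\[
L(q,w)=(qw)^d+\sum_{b=1}^{\lfloor(m-3)/2\rfloor}\big(q^{d-4b}w^d+q^zw^{z+4b+1}\big).
\]
\end{corollary}

\noindent For one binary form, the first degree with $L(q,w)\neq(qw)^d$ is nine, where $L(q,w)=w^5+q^3w^7+q^7w^7$.

In general Theorem \ref{main} gives a rank and not a closed formula. The next result explains why.

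\begin{theorem}\label{fat}
Let $\alpha_1,\dots,\alpha_\nu$ be characters of $T=(\C^*)^3$ defining distinct lines in $\PP^2=\PP(\ft)$, not all concurrent. For each intersection point $x$, let $m_x$ be the number of these lines through $x$. Let $V$ have the weights $\pm\alpha_1,\dots,\pm\alpha_\nu$, each with multiplicity $\nu$. If $0\le\delta\le\nu-4$ and $j=2\nu(\nu-1)+2\delta+3$, then
\[
\lambda_{2,j}\big(\C[V]^T\big)=\dim\{\text{forms of degree $\delta$ that vanish to order at least $m_x-2$ at every $x$}\}.
\]
\end{theorem}

Given rational points $x_r\in\PP^2$ and integers $\mu_r\geq 1$, draw $\mu_r+2$ general lines through each $x_r$, and add further general lines until $\nu\ge\delta+4$. The right side is then the dimension of the space of degree $\delta$ forms with multiplicity at least $\mu_r$ at each $x_r$. So the Hilbert functions studied in the conjectures of Nagata and Segre--Harbourne--Gimigliano--Hirschowitz occur among Lyubeznik numbers of normal toric rings. Taking six points, on a conic or not, shows that these numbers are not determined by the matroid of the weights.

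We now describe the relation to earlier work. Unlike \cite{LR,Per}, we never use the ideal $I$. We start from the description of Lyubeznik numbers by perverse sheaves \cite{RSW}, and we resolve the constant sheaf on $X$ by direct images from smooth quotient stacks. The resolution is in the spirit of the centralizer decomposition of classifying spaces \cite{JM}, and its terms are pure by a theorem of Kinjo \cite{Kin}. To find their perverse filtrations we combine two known ideas: the presentation of the cohomology of a semistable locus \cite{Kir,ES}, and the detection of the perverse filtration by an ample class on the base \cite{dCM}. For weakly symmetric $V$, the direct image from $[V/G]$ is the subject of the cohomological integrality theorems \cite{Hen,BDIKP}. For symmetric quivers, Jindal and Negu\c{t} describe its perverse filtration by degree conditions on polynomials \cite{JN}, and Theorem \ref{symmetric} is a statement of that kind. Those works concern the stack and the intersection cohomology of $X$, whereas Lyubeznik numbers concern the constant sheaf on $X$. For toric varieties, Kim and Venkatesh study local cohomology through Hodge modules and Ishida complexes \cite{KV1,KV2}.

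\medskip
\noindent\textbf{Organization.} Section \ref{Prelim} collects what we need about Hodge modules and quotients. Section \ref{Resolution} constructs the resolution. Theorems \ref{main} and \ref{symmetric} are proved in Sections \ref{General} and \ref{Symmetric}. Section \ref{Examples} treats binary forms, Pfaffian rings and fat points.

\section{Preliminaries}\label{Prelim}

\subsection{Mixed Hodge modules and Lyubeznik numbers}\label{Hodge}

All coefficients are rational. We use Saito's mixed Hodge modules \cite{Sai}, together with their enhancement to stable $\infty$-categories and their extension to stacks \cite{Tub}. The enhancement lets us take limits of finite diagrams. We write $\cH^p$ and $\tau_{\le p}$ for \emph{perverse} cohomology and truncation, and $\sW_\bullet$ for the weight filtration. A complex $P$ is called \emph{pure} if each $\cH^p(P)$ is pure of weight $p$. We use the following facts from \cite[Section 4.5]{Sai} and the theory of polarizable Hodge modules.
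\begin{enumerate}
\item Pure Hodge modules are semisimple, and a pure complex $P$ is isomorphic to $\bigoplus_p\cH^p(P)[-p]$.
\item If $M$ and $M'$ are mixed Hodge modules of weights $\le u$ and $\ge u'$ respectively, then $\Ext^k(M,M')=0$ for $k>u-u'$.
\item The cohomology of a pure Hodge module on a projective variety is pure and satisfies hard Lefschetz.
\end{enumerate}

Let $\iota:\{0\}\to X$ be the cone point, and put $M_j=\cH^j(\Q_X)$. Under the Riemann--Hilbert correspondence, $H^{c-j}_I(S)$ corresponds to the Verdier dual of $M_j$, and $H^i_{\mathfrak m}$ corresponds to $H^i\iota^!$. Hence, as in \cite[Proposition 1]{RSW},
\begin{equation}\label{stalk}
\lambda_{i,j}(R)=\dim H^{-i}(\iota^*M_j).
\end{equation}

\subsection{Quotients by reductive groups}\label{Quotients}

Let $x\in V$ have a closed orbit, with image $\bar x\in X$ and stabilizer $H$. As a representation of $H$, write $V\cong\mathfrak g/\mathfrak h\oplus U_0\oplus U$, with $U_0$ trivial and $U^H=0$. By the slice theorem \cite{Lun73}, \'etale locally at $\bar x$ the map $\pi:[V/G]\to X$ is isomorphic to
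\begin{equation}\label{slice}
U_0\times[U/H]\longrightarrow U_0\times U\git H
\end{equation}
at the origin. The Luna stratum $Z$ through $\bar x$ corresponds to $U_0\times\{0\}$. There are finitely many strata, and
\begin{equation}\label{dims}
\dim V-\dim G=\dim Z+\dim U-\dim H.
\end{equation}

After moving $x$ in its orbit, we may assume that $T_H=(T\cap H)^\circ$ is a maximal torus of $H$. Its rational cocharacter space $\ft_H$ is then a flat, namely the common kernel of the weights occurring in $x$. We always choose $x$ in this way.

We need two further results. By \cite{Lun75}, for every flat $F$ the map $V^F\git L_F\to X$ is finite, and a point of $V^F$ has a closed $L_F$-orbit if and only if it has a closed $G$-orbit. By \cite{Kin}, if a smooth $G$-variety $Y$ has a good quotient, then the direct image of $\Q$ under $[Y/G]\to Y\git G$ is pure. This complex is bounded below, and each of its truncations $\tau_{\le p}$ is an ordinary bounded complex of mixed Hodge modules.

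By (\ref{slice}) and contraction to the origin, the stalk of $\pi_*\Q$ at $\bar x$ has cohomology $H^*_G(Gx)=H^*(BH)$. In particular, its stalk at $0$ and its global cohomology both equal $H^*(BG)=\Q[\ft]^W$. Polynomials of degree $a$ have cohomological degree and weight $2a$.

\section{A resolution of the constant sheaf}\label{Resolution}

For a chain $\sigma=(F_0\subsetneq\cdots\subsetneq F_s)$, the torus $T_{F_0}$ is central in $L_{F_s}$ and acts trivially on $V^{F_s}$. Let $P_\sigma$ be the direct image of the constant sheaf under
\[
\mathcal Y_\sigma=\big[V^{F_s}/(L_{F_s}/T_{F_0})\big]\longrightarrow V^{F_s}\git L_{F_s}\longrightarrow X.
\]
The second map is finite and homogeneous, so only the origin lies over $0$. It follows from Section \ref{Quotients} that $P_\sigma$ is pure and that $H^*(\iota^*P_\sigma)=A_\sigma$.

If $\sigma$ is a subchain of $\sigma'$, the evident maps of spaces and groups give $\mathcal Y_{\sigma'}\to\mathcal Y_\sigma$ over $X$, and hence $P_\sigma\to P_{\sigma'}$. These maps form a diagram indexed by the finite poset of chains. Choose a finite subgroup $\widetilde W\subseteq N_G(T)$ that surjects onto $W$. It acts on the diagram, and we set
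\[
Q=\Big(\lim_\sigma P_\sigma\Big)^{\widetilde W},\qquad P^s=\Big(\bigoplus_{\sigma=(F_0\subsetneq\cdots\subsetneq F_s)}P_\sigma\Big)^{\widetilde W}.
\]
Taking invariants amounts to passing to a direct summand, so each $P^s$ is pure. The complex $Q$ has a finite filtration with graded pieces $P^s[-s]$. In the associated spectral sequences the first differential is the alternating sum of the maps $P_{\sigma\setminus F_r}\to P_\sigma$. In particular $H^*(\iota^*P^\bullet)$ is the complex $K$ of (\ref{K}).

\begin{proposition}\label{resolution}
The natural map $\Q_X\to Q$ is an isomorphism.
\end{proposition}

\begin{proof}
We check this on the stalk at a point $\bar x$. Use the notation of Section \ref{Quotients}, and put $O=Gx$ and $W_H=N_H(T_H)/T_H$. By Luna's results, the closed $L_{F_s}$-orbits in $V^{F_s}$ lying over $\bar x$ are the finitely many orbits in $O^{F_s}=O\cap V^{F_s}$. So the stalk of $P_\sigma$ has cohomology $H^*_{L_{F_s}/T_{F_0}}(O^{F_s})$. When $F_s\subseteq\ft_H$, restriction to the point $x$ and the torus $T_H/T_{F_0}$ maps this to $\Q[\ft_H/F_0]$. We claim that these restrictions give an isomorphism of complexes
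\begin{equation}\label{local}
H^*(P^\bullet_{\bar x})\ \cong\ \Big(\bigoplus_{\sigma:\ F_s\subseteq\ft_H}\Q[\ft_H/F_0]\Big)^{W_H}.
\end{equation}

Call a chain of subtori of $G$ admissible if it is conjugate to $T_{F_0}\subset\cdots\subset T_{F_s}$ for some $\sigma$. Two chains in a maximal torus of a reductive group that are conjugate under the group are conjugate under the normalizer of that torus. Applying this to $G$ and to $H$ gives bijections between the following sets:
\begin{enumerate}
\item the $W$-orbits of pairs formed by a chain $\sigma$ and an $L_{F_s}$-orbit in $O^{F_s}$;
\item the $G$-orbits of pairs formed by an admissible chain and a point of $O$ fixed by it;
\item the $W_H$-orbits of chains $\sigma$ with $F_s\subseteq\ft_H$.
\end{enumerate}
A chain $\sigma$ in (3) corresponds to the pair $(\sigma,L_{F_s}x)$ in (1). The normalizer $N_G(\sigma)$ of the chain of tori is generated by $L_{F_s}$ and the stabilizer of $\sigma$ in $\widetilde W$. Hence this class contributes $H^*\big(B(N_H(\sigma)/T_{F_0})\big)$ to the left side of (\ref{local}). This is the ring of invariants in $\Q[\ft_H/F_0]$ of the stabilizer of $\sigma$ in $W_H$, which is its contribution to the right side. Restriction commutes with passing to subchains, so (\ref{local}) follows.

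The poset of flats contained in $\ft_H$ has the largest element $\ft_H$. Appending $\ft_H$ to a chain does not change $F_0$, so the usual contracting homotopy for a cone applies to the right side of (\ref{local}). Its cohomology is therefore $\Q[\ft_H/\ft_H]=\Q$, in degree zero. Thus $H^*(Q_{\bar x})=\Q$, generated by the image of $1$.
\end{proof}

\section{Lyubeznik numbers for arbitrary representations}\label{General}

The proof of Theorem \ref{main} has two steps.
\begin{enumerate}
\item We show that the ideals $A_\sigma(i)$ describe the perverse filtration on the stalk of $P_\sigma$.
\item We use weights to recover the stalks of the perverse cohomology of $Q$ from this filtration.
\end{enumerate}

\subsection{The perverse filtration}\label{Perverse}

In this subsection $G$ is connected. Let $P=\pi_*\Q$ and $A=\Q[\ft]^W$, and let $\Delta$ be the product of the positive roots. For generic $\xi$ put $e_\xi=\prod_{\alpha(\xi)\le0}(\alpha+h)$. Let $J\subseteq A[h]$ be the ideal spanned by the elements $\sum_{w\in W}w(g\,e_\xi/\Delta)$ with $g\in\Q[\ft][h]$. Define $A(i)=(J:h^i)|_{h=0}$ for $i\ge0$, and $A(i)=0$ for $i<0$. For the representation $V^{F_s}$ of $L_{F_s}/T_{F_0}$, these objects are $A_\sigma$, $J_\sigma$ and $A_\sigma(i)$. We use a subscript $a$ for polynomial degree.

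\begin{proposition}\label{perverse}
The map $H^{2a}(\iota^*\tau_{\le p}P)\to H^{2a}(\iota^*P)=A_a$ is injective, with image $A(p-2a)_a$.
\end{proposition}

\begin{proof}
The truncation is a direct summand of $P$. So the map is injective, and we may replace stalks at $0$ by global cohomology.

Let $\mathcal N\subseteq V$ be the nullcone and let $Y=\PP(V\oplus\C)^{ss}$. The projective variety $\overline X=Y\git G$ contains $X$ as an open subset, with preimage $V\subseteq Y$. The direct image $\overline P$ of $\Q$ from $[Y/G]$ to $\overline X$ is pure and restricts to $P$. Set
\[
B=H^*(\overline X,\overline P)=H^*_{G\times\C^*}\big((V\oplus\C)\setminus(\mathcal N\times 0)\big),
\]
where $\C^*$ acts by scaling. We identify $H^*(B(G\times\C^*))$ with $A[h]$. Then $h$ acts on $B$ as a nonzero rational multiple of an ample class on $\overline X$.

We first show that $B=A[h]/hJ$. In the localization sequence
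\[
H^k_{\mathcal N\times0}\longrightarrow H^k(B(G\times\C^*))\longrightarrow B^k\longrightarrow H^{k+1}_{\mathcal N\times0},
\]
the outer terms are equivariant cohomology groups of $V\oplus\C$ with supports. The two middle terms are pure of weight $k$, and the last has weights $\ge k+1$. So $A[h]\to B$ is surjective, and its kernel is the image of the lowest weight part of the equivariant Borel--Moore homology of $\mathcal N$.

For generic $\xi$, let $V_{\xi}$ be the sum of the weight spaces with $\alpha(\xi)>0$. It is stable under the Borel subgroup $\mathsf B_\xi$ determined by $\xi$. By the Hilbert--Mumford criterion, finitely many of the proper maps $G\times_{\mathsf B_\xi}V_\xi\to\mathcal N$ cover $\mathcal N$. A proper surjection is surjective on the lowest weight part of Borel--Moore homology. This follows from cohomological descent as in \cite[Section 8.2]{Del}, applied here to finite-dimensional approximations of the Borel construction. Hence the kernel is the sum of the images of the Gysin maps of $G\times_{\mathsf B_\xi}V_\xi\to V\oplus\C$. The Euler class of $(V\oplus\C)/V_\xi$ is $he_\xi$. By the pushforward formula for $G/\mathsf B_\xi$, these maps send $g\in\Q[\ft][h]$ to $\pm\sum_ww(g\,h\,e_\xi/\Delta)$. Thus the kernel is $hJ$.

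The restriction $B\to H^*(X,P)=A$ sets $h=0$, so it is surjective with kernel $hB$. Choose a decomposition $\overline P\cong\bigoplus_u\cH^u(\overline P)[-u]$. It gives a decomposition $B=\bigoplus_uB_{[u]}$ of graded $\Q[h]$-modules, and the image of $H^*(X,\tau_{\le p}P)$ in $A$ is $\bigoplus_{u\le p}B_{[u]}/hB_{[u]}$. Hard Lefschetz gives isomorphisms
\[
h^b:B_{[u]}^{u-b}\xrightarrow{\ \sim\ }B_{[u]}^{u+b}\qquad(b\ge0).
\]
Hence $B_{[u]}/hB_{[u]}$ vanishes in degree $2a$ if $u<2a$. This proves the proposition when $i=p-2a$ is negative.

Suppose that $i\ge0$. If $2a\le u\le p$, every class of degree $2a$ in $B_{[u]}/hB_{[u]}$ lifts to a primitive class, which is killed by $h^{u-2a+1}$ and so by $h^{i+1}$. If $u>p$, then $h^{i+1}$ is injective on $B_{[u]}^{2a}$. The image of $H^{2a}(X,\tau_{\le p}P)$ is therefore the image in $A$ of the kernel of $h^{i+1}$ on $B^{2a}$. Finally, $h^{i+1}\tilde f\in hJ$ if and only if $h^i\tilde f\in J$.
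\end{proof}

\subsection{The proof of the main theorem}

We return to an arbitrary reductive group $G$. Direct image under a finite map commutes with perverse truncation, so Proposition \ref{perverse} gives
\begin{equation}\label{levels}
H^{2a}(\iota^*\tau_{\le p}P^s)=K(p-2a)^s_a\subseteq K^s_a,
\end{equation}
and the odd cohomology vanishes. Since truncation is functorial, the $K(i)$ are subcomplexes. Define
\[
Q_p=\Big(\lim_\sigma\tau_{\le p}P_\sigma\Big)^{\widetilde W},\qquad M_{j,p}=\sW_pM_j/\sW_{p-2}M_j,
\]
and let $Q_p/Q_{p-2}$ denote the cone of $Q_{p-2}\to Q_p$.

\begin{lemma}\label{split}
There are isomorphisms $Q_p/Q_{p-2}\cong\bigoplus_jM_{j,p}[-j]$ under which $Q_p/Q_{p-2}\to Q_{p+1}/Q_{p-1}$ is the direct sum of the natural maps $M_{j,p}\to M_{j,p+1}$. Moreover, $H^{-i}(\iota^*\gr^{\sW}_pM_j)$ is pure of weight $p-i$.
\end{lemma}

\begin{proof}
By Proposition \ref{resolution} there is a spectral sequence $E_1^{s,u}=\cH^u(P^s)\Rightarrow M_{s+u}$. The term $E_1^{s,u}$ is pure of weight $u$, so the sequence degenerates at $E_2$ and $\gr^{\sW}_uM_j=E_2^{j-u,u}$. The corresponding spectral sequence for $Q_p$ consists of the rows $u\le p$. Thus $\cH^j(Q_p)=\sW_pM_j$, and $\cH^j(Q_p/Q_{p-2})=M_{j,p}$.

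The modules $M_{j,p}$ have weights $p-1$ and $p$. By Section \ref{Hodge}(2), the groups $\Ext^k$ between them vanish for $k\ge2$. Hence $Q_p/Q_{p-2}$ is the direct sum of its shifted cohomology objects. An off-diagonal component of the map in the statement lies in $\Ext^k(M_{j,p},M_{j-k,p+1})$ with $k\ge1$. This group vanishes, because the source has weights $\le p$ and the target has weights $\ge p$.

Finally, $\gr^{\sW}_pM_j$ is a subquotient, and hence a summand, of $\cH^p(P^{j-p})$. So $H^{-i}(\iota^*\gr^{\sW}_pM_j)$ is a summand of $H^{p-i}(\iota^*P^{j-p})$, which is pure of weight $p-i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the spectral sequence computing $H^*(\iota^*M_j)$ from the filtration $\sW_\bullet M_j$. Its differential $d_r$ goes from a subquotient of $H^{-i}(\iota^*\gr^{\sW}_pM_j)$ to a subquotient of $H^{-i+1}(\iota^*\gr^{\sW}_{p-r}M_j)$. By Lemma \ref{split} these have different weights unless $r=1$. So the sequence degenerates at $E_2$, and the standard description of $E_2$ gives
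\begin{equation}\label{E2}
\gr^{\sW}_{p-i}H^{-i}(\iota^*M_j)\cong\im\big(H^{-i}(\iota^*M_{j,p})\to H^{-i}(\iota^*M_{j,p+1})\big).
\end{equation}
Only even values of $p-i$ occur. Fix $i,j,a$, and put $p=i+2a$ and $k=j-i$. By Lemma \ref{split} and (\ref{E2}), the image of
\begin{equation}\label{map}
H^k\big(\iota^*(Q_p/Q_{p-2})\big)\longrightarrow H^k\big(\iota^*(Q_{p+1}/Q_{p-1})\big)
\end{equation}
is the direct sum of the spaces $\gr^{\sW}_{p-i'}H^{-i'}(\iota^*M_{j'})$ with $j'-i'=k$. Its part of weight $2a$ is $\gr^{\sW}_{2a}H^{-i}(\iota^*M_j)$.

On the other hand, the filtration by the length of chains gives a spectral sequence converging to the source of (\ref{map}). By (\ref{levels}), its term $E_1^{s,2a}$ is $(K(i)/K(i-2))^s_a$, which is pure of weight $2a$, and its odd rows vanish. It degenerates at $E_2$, and the graded piece of weight $2a$ of the source of (\ref{map}) is $H^{k-2a}(K(i)/K(i-2))_a$. The same holds for the target with $i+1$ in place of $i$, compatibly with (\ref{map}). Morphisms of mixed Hodge structures are strict, so
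\begin{equation}\label{refined}
\gr^{\sW}_{2a}H^{-i}(\iota^*M_j)\cong\im\Big(H^{j-i-2a}\big(K(i)/K(i-2)\big)_a\to H^{j-i-2a}\big(K(i+1)/K(i-1)\big)_a\Big).
\end{equation}
Sum over $a$ and apply (\ref{stalk}).
\end{proof}

\begin{remark}
The left side of (\ref{refined}) is a subquotient of $K_a$, so it has Hodge type $(a,a)$. Thus (\ref{refined}) also determines the Hodge--Lyubeznik numbers of \cite{GS25}.
\end{remark}

\section{Weakly symmetric representations}\label{Symmetric}

In this section $V$ is weakly symmetric. The representation $V^{F_s}$ of $L_{F_s}/T_{F_0}$ is again weakly symmetric. Its flats are the spaces $F/F_0$ for flats $F\supseteq F_s$, with the same numbers $d_F$. To prove Theorem \ref{symmetric}, we may therefore assume that $G$ is connected, and use the notation of Section \ref{Perverse}. We must show that
\begin{equation}\label{goal}
A(i)=\{f\in A\mid2\ord_Ff\ge d_F-i\text{ for all flats }F\}.
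\end{equation}
From now on we only need the underlying perverse sheaves. The bound in the next lemma is known from cohomological integrality \cite{BDIKP}; we give a direct proof.

\begin{lemma}\label{support}
Let $\mathcal S$ be a simple summand of $\cH^p(P)$. Then $p\ge\dim V-\dim G$. The support of $\mathcal S$ is the closure of a Luna stratum $Z$, and the slice $U$ at a general point of $Z$ has no zero weight for $T_H$.
\end{lemma}

\begin{proof}
Let $Z$ be the stratum containing a general point $\bar x$ of the support. By (\ref{slice}), near $\bar x$ the complex $P$ is pulled back from the corresponding complex $P_{H,U}$ on $U\git H$. So $\mathcal S$ is locally supported on all of $Z$, and it comes from a summand of $\cH^{p-\dim Z}(P_{H,U})$ supported at the origin. The complex $P_{H,U}$ is a summand of the direct image of $P_{H^\circ,U}$ under a finite map, so $\cH^{p-\dim Z}(P_{H^\circ,U})$ also has such a summand. Proposition \ref{perverse}, applied to $(H^\circ,U)$, now gives a nonzero element of $A(0)=J|_{h=0}$ of degree $a$, where $2a=p-\dim Z$.

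If $U$ had a zero weight, then every $e_\xi$ would be divisible by $h$, and $A(0)$ would vanish. So $U$ has no zero weight. Weak symmetry is preserved by restriction to $T_H$, and the weights of $\mathfrak g/\mathfrak h$ are symmetric, so $U$ is weakly symmetric. Hence every $e_\xi$ has degree $\frac12\dim U$, and
\[
2a\ge\dim U-2\deg\Delta\ge\dim U-\dim H,
\]
where $\Delta$ refers to $H^\circ$. We conclude by (\ref{dims}).
\end{proof}

For a flat $F$, let $P_F$ and $P'_F$ be the direct images of $\Q$ on $X$ from $[V^F/L_F]$ and $[V^F/(L_F/T_F)]$. Choose a quotient torus $T'$ of $L_F$ such that $T_F\to T'$ is an isogeny. Then $[V^F/L_F]\to[V^F/(L_F/T_F)]\times BT'$ is a gerbe for a finite group, so
\begin{equation}\label{product}
P_F\cong P'_F\otimes H^*(BT').
\end{equation}
On stalks at $0$ this is the decomposition $\Q[\ft]^{W_F}=\Q[\ft/F]^{W_F}\otimes\Q[F]$. By Lemma \ref{support}, $P'_F$ lies in perverse degrees $\ge d_F$. The restriction $P\to P_F$, followed by projection to one summand, gives a map
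\[
\rho_F:\cH^p(P)\longrightarrow\cH^{d_F}(P'_F)\otimes H^{p-d_F}(BT').
\]

\begin{lemma}\label{injective}
The map $(\rho_F)_F$ is split injective.
\end{lemma}

\begin{proof}
Both sides are semisimple, so it suffices to show that no simple summand $\mathcal S$ of $\cH^p(P)$ lies in the kernel. Take $Z,\bar x,H,U$ as in Lemma \ref{support}, and let $F=\ft_H$. At every point of $Gx\cap V^F$, the torus $T_F$ is a maximal torus of the stabilizer. So the stabilizer in $L_F/T_F$ is finite. Since $U$ has no zero weight, the part of the slice $U_0\oplus U$ fixed by $T_F$ is $U_0$. It follows that $d_F=\dim Z$, and that near $\bar x$ the complex $P'_F$ is a local system on $Z$ placed in degree $0$. Thus, near $\bar x$, the complex $P_F$ is a sum of shifted local systems on $Z$, and the target of $\rho_F$ is all of $\cH^p(P_F)$.

Write $\mathcal S[-p]$ as a summand of $P$. Its stalk at $\bar x$ is a nonzero subspace of $H^{p-\dim Z}(BH)$. The restriction $H^*(BH)\to H^*(BT_H)$ is injective and factors through the stalk of $P_F$. So $\mathcal S[-p]\to P_F$ is nonzero on the stalk at $\bar x$. Near $\bar x$ both complexes are sums of shifted local systems on $Z$, so the map is also nonzero on $\cH^p$. Hence $\rho_F(\mathcal S)\ne0$.
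\end{proof}

\begin{proof}[Proof of Theorem \ref{symmetric}]
Let $f\in A_a$ be nonzero, and let $p$ be the least integer such that $f$ comes from $\tau_{\le p}P$. By Proposition \ref{perverse}, the least $i$ with $f\in A(i)$ is $p-2a$. For a flat $F$, write $f=\sum_bf_b$, where $f_b$ has degree $b$ in the factor $\Q[F]$. The largest $b$ with $f_b\ne0$ is $a-\ord_Ff$.

By (\ref{product}), $f_b$ comes from $\tau_{\le p-2b}P'_F\otimes H^{2b}(BT')$, which vanishes if $p-2b<d_F$. Hence
\[
p\ge2(a-\ord_Ff)+d_F\qquad\text{for every flat }F.
\]
By the choice of $p$, the class of $f$ in the stalk of $\cH^p(P)$ is nonzero. By Lemma \ref{injective}, its image under some $\rho_F$ is nonzero. For that flat, $f_b\ne0$ when $2b=p-d_F$, so equality holds above. Thus $p-2a=\max_F(d_F-2\ord_Ff)$. Both sides of (\ref{goal}) are graded, so (\ref{goal}) follows.
\end{proof}

\section{Binary forms, Pfaffian rings, and fat points}\label{Examples}

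The \emph{level} of a nonzero $f\in K$ is the least $i$ with $f\in K(i)$. Suppose that, as a filtered complex, $K$ is a direct sum of one-term complexes $\Q f$ and two-term complexes $\Q f\to\Q\,\partial f$. Theorem \ref{main} then reads as follows. Discard the two-term complexes whose levels differ by at most one. Each remaining generator of level $i$ and total degree $k$ contributes $1$ to $\lambda_{i,i+k}$.

\subsection{Binary forms}

\begin{proof}[Proof of Corollary \ref{binary}]
The flats are $0$ and $\ft$, with $d_0=d$ and $d_\ft=z$. Write $\Q[\ft]=\Q[u]$. The chains $(0)$, $(\ft)$ and $(0\subset\ft)$ contribute $\Q[u^2]$, $\Q$ and $\Q[u^2]$ to $K$. By Theorem \ref{symmetric}, the element $u^{2b}$ on the chain $(0)$ has level $\max(d-4b,z)$, and everything on the other two chains has level $z$.

In polynomial degree $0$, the complex is the sum of the constant cocycle, of level $d$, and a two-term complex with both levels equal to $z$. This gives $(qw)^d$. In degree $2b>0$, it is a two-term complex with levels $\max(d-4b,z)$ and $z$. This survives when $d-4b\ge z+2$, that is, when $2b\le m-3$. Its generators have total degrees $4b$ and $4b+1$, and they contribute $q^{d-4b}w^d$ and $q^zw^{z+4b+1}$.
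\end{proof}

\subsection{Pfaffian rings}\label{Pfaffian}

We now recover the formulas of \cite{Per}. Let $G=\mathrm{Sp}_{2k}$ and $V=(\C^{2k})^{\oplus n}$, with $n\ge2k+3$. Then $X$ is the variety of $n\times n$ skew-symmetric matrices of rank at most $2k$. Flats are coordinate subspaces, which we identify with subsets $F\subseteq\{1,\dots,k\}$. If $t=k-|F|$, then $d_F=d(t):=t(2n-2t-1)$.

By Theorem \ref{symmetric}, the filtered complex $K$ splits according to monomials $x^\mu$, taken up to permutation. All exponents are even, because $W$ contains the sign changes. On a chain ending in $F$, the monomial $x^\mu$ has level
\begin{equation}\label{pflevel}
\sum_{r=1}^t\max(0,\,2n-4r+1-2\nu_r),
\end{equation}
where $\nu_1\le\cdots\le\nu_t$ are the entries of $\mu$ outside $F$.

The chains of subsets triangulate the cube $[0,1]^k$. Before taking invariants, the $x^\mu$-part of $K(i)$ is the cochain complex of this cube relative to two kinds of faces. These are the facets on which a coordinate with $\mu_r>0$ equals $1$, and the faces $[0,1]^F$ for which (\ref{pflevel}) exceeds $i$. Retract each coordinate with $\mu_r=0$ to $0$, and pass to cellular cochains. This leaves one generator of degree $|F|$ for each subset $F$ of the support of $\mu$, and permutations of $F$ act on it by the sign. So the invariants have a basis $[\Sigma]$, indexed by the sets $\Sigma$ of distinct positive values of $\mu$. The differential adds one value at a time, with nonzero coefficients. The level of $[\Sigma]$ is (\ref{pflevel}), where $\nu$ is obtained from $\mu$ by removing one copy of each element of $\Sigma$.

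If $\mu=0$ there is a single generator. Otherwise let $v$ be the largest entry of $\mu$. For $v\notin\Sigma$, the term of highest level in $\partial[\Sigma]$ can be taken to be $[\Sigma\cup\{v\}]$. So the elements $[\Sigma]$ and $\partial[\Sigma]$ with $v\notin\Sigma$ form a filtered basis. The two levels differ by $\max(0,2n-4t+1-2v)$, where $t=k-|\Sigma|$, and this is at least $2$ exactly when $v\le n-2t-1$.

Put $m=\lfloor(n-1)/2\rfloor$. Listing both ends of the surviving pairs, together with $\mu=0$, we obtain one generator for each $0\le t\le k$, each multiset $\nu$ of $t$ elements of $\{0,2,\dots,2(m-t)\}$, and each $(k-t)$-element subset $\Sigma$ of $\{2,4,\dots,2(m-t-1)\}$. It has level $d(t)-2\sum\nu_r$ and total degree $k-t+2\sum\nu_r+2\sum_{v\in\Sigma}v$. In terms of Gaussian binomial coefficients,
\[
L(q,w)=\sum_{t=0}^kq^{d(t)-4t(m-t)}\binom{m}{t}_{q^4}\,w^{d(t)+(k-t)(2k-2t+3)}\binom{m-t-1}{k-t}_{w^4}.
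\]
This agrees with \cite[Theorem 1.2]{Per} for both even and odd $n$.

\subsection{Fat points}

\begin{proof}[Proof of Theorem \ref{fat}]
We write $M=\nu$ for the multiplicity of the weights, to keep the two roles of $\nu$ apart. The flats are $0$, the intersection points $x$, the lines $\ell$, and $\ft$. We have $d_0=2M\nu-3$, $d_x=2Mm_x-2$, $d_\ell=2M-1$ and $d_\ft=0$. By Theorem \ref{symmetric}, the orders of vanishing required in $K(i)$ are
\[
\begin{array}{c|cccc}
i&0&1&2&3\\\hline
\text{along }\ell&M&M-1&M-1&M-2\\
\text{along }x&Mm_x-1&Mm_x-1&Mm_x-2&Mm_x-2.
\end{array}
\]
For $0\le i\le3$ there is no condition along $\ft$, and the order required at $0$ is at least $M\nu-3$. Put $a=(M-1)\nu+\delta$, so that $j-2=2a+1$. Then $a\le M\nu-4$, and $a\ge Mm_x$ for all $x$. In particular, the chain $(0)$ contributes nothing to $K(3)$ in degrees $\le a$.

The map in Theorem \ref{main} for $i=2$ factors through the cohomology of $K(2)/K(1)$. In degrees $\le a$, this complex is supported on the chains $(x)$ and $(0\subset x)$, so only the bidegree $(1,a)$ matters. In degree $a$ the chains $(x)$ contribute nothing, since their polynomials vanish to order $a$ along $x$. Hence
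\[
H^1(K(2)/K(1))_a=\bigoplus_x\big(A_{0x}(2)/A_{0x}(1)\big)_a,
\]
where we abbreviate chains by listing their members.

This space injects into $H^1(K(3)/K(1))_a$, because $H^0(K(3)/K(2))_a=0$. Indeed, suppose that $f\in K(3)^0_a$ and $\partial f\in K(2)$. Each $f_\ell$ is a multiple of $\alpha_\ell^a$, where $\alpha_\ell$ is the weight defining $\ell$. The condition on the chain $(x\subset\ell)$ then makes $f_x$ divisible by $\alpha_\ell^{M-1}$ for each $\ell$ through $x$, so $f\in K(2)$. We conclude that $\lambda_{2,j}$ is the dimension of the space
\[
\Lambda=\big\{\big(f_{0x}\bmod A_{0x}(1)\big)_x\ \big|\ f\in K(2)^1_a,\ \partial f\in K(0)\big\}.
\]

Let $D=\prod_\ell\alpha_\ell^{M-1}$, and let $\varphi$ be a form of degree $\delta$ with order at least $m_x-2$ at every $x$. The cochain equal to $D\varphi$ on every chain $(0\subset F)$, and to zero on the other chains, is a cocycle in $K(2)^1_a$. Its class in $\Lambda$ vanishes only if $\varphi$ has order at least $m_x-1$ at every $x$. In that case $\varphi$ has at least $\sum_{x\in\ell}(m_x-1)=\nu-1>\delta$ zeros on each line $\ell$. It is then divisible by all $\nu$ lines, and so $\varphi=0$. Thus the forms $\varphi$ inject into $\Lambda$.

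Conversely, let $f\in K(2)^1_a$ satisfy $\partial f\in K(0)$. For $x\in\ell$ we have
\begin{equation}\label{cocycle}
f_{x\ell}-f_{0\ell}+f_{0x}\equiv0\pmod{\alpha_\ell^M},
\end{equation}
and each term is divisible by $\alpha_\ell^{M-1}$. Set $\varphi_\ell=(f_{0\ell}/D)|_\ell$. This is a rational section of $\mathcal O_\ell(\delta)$, regular away from the points $x$. Near $x$, the section $\psi_x=f_{0x}/D$ is regular and has order at least $m_x-2$. The polynomial $f_{x\ell}$ lies in $\Q[\ft/x]_a$, so $(f_{x\ell}/D)|_\ell$ has order at least $a-(M-1)m_x\ge m_x$ at $x$. By (\ref{cocycle}), the section $\varphi_\ell$ is regular, and $\varphi_\ell-\psi_x|_\ell$ has order at least $m_x-1$ at $x$.

Any collection of germs of order at least $m_x-1$ on $m_x$ concurrent lines is the restriction of a germ in $\mathfrak m_x^{m_x-1}$. To see this, extend each germ by a multiple of the product of the equations of the other lines. It follows that the $\varphi_\ell$ glue to a section of $\mathcal O(\delta)$ on the union of the lines. Since $H^1(\PP^2,\mathcal O(\delta-\nu))=0$, this section extends to a form $\varphi$ of degree $\delta$. The ideal of the union is contained in $\mathfrak m_x^{m_x}$, so $\varphi-\psi_x\in\mathfrak m_x^{m_x-1}$. Therefore $\varphi$ has order at least $m_x-2$ at $x$, and $D\varphi-f_{0x}\in A_{0x}(1)$. Thus every element of $\Lambda$ comes from a form $\varphi$, which completes the proof.
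\end{proof}

\end{document}
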